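\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{subsection}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{subsection}%
  {\large\bf\thesubsection}\kern.5em}
\newenvironment{stmt}[1]{\par\medskip\noindent{\large\bf #1:}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\underline{Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\remark}{\par\medskip\noindent{\large\bf Remark:}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\mathrm d}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
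\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\begin{center}
{\LARGE Removable Poles of Meromorphic Potentials\\[1mm]
and Smooth Harmonic Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\refstepcounter{subsection}
Let $D$ be the complex plane or an open disk, with a base point $z_*$. By
\cite{DPW,DMPW}, a primitive harmonic map from $D$ into a compact $k$-symmetric
space $G/K$ is encoded in its \emph{normalized potential}
\begin{equation}\label{pot}
\xi=\lambda^{-1}A(z)\,\dd z,\qquad
A:D\to\fg_{-1}\ \text{meromorphic, and holomorphic at }z_* .
\end{equation}
Here $G\subset\SU(n)$ is compact, connected and semisimple, and $K$ is the fixed
point group of an automorphism $\sigma$ of order $k\ge2$. We put
$\omega=e^{2\pi i/k}$ and write $\fg_j\subset\fg^\C$ for the
$\omega^j$-eigenspace of $\sigma$. For $k=2$ the primitive harmonic maps are
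simply the harmonic maps into the symmetric space $G/K$. For $G/K=S^2$ they
include the Gauss maps of all surfaces of constant mean curvature (CMC).

The map is recovered from $\xi$ in three steps.
\begin{enumerate}
\item Integrate $\dd g_-=g_-\xi$ with $g_-(z_*,\lambda)=I$.
\item Factor $g_-=Fg_+$ with $F\in\Lambda G_\sigma$ and
$g_+\in\Lambda^+G^\C_\sigma$.
\item Put $\varphi(z)=F(z,1)K$.
\end{enumerate}
Loops are of class $H^s$ for a fixed $s>\frac12$. The index $\sigma$ stands for
the condition $\gamma(\omega\lambda)=\sigma(\gamma(\lambda))$. Loops in
$\Lambda^+$ extend holomorphically to $|\lambda|<1$, loops in $\Lambda^-_*$ extend
to $1<|\lambda|\le\infty$ with value $I$ at $\infty$, and loops in $\Omega$ have
value $I$ at $\lambda=1$. An \emph{extended frame} is a smooth map $F$ into
$\Lambda G_\sigma$ with
\begin{equation}\label{frame}
F^{-1}F_z=\lambda^{-1}\Psi+\Psi_0,
\end{equation}
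where $\Psi\in\fg_{-1}$ and $\Psi_0\in\fg_0$ do not depend on $\lambda$. Then
$\varphi=F(\cdot,1)K$ is primitive harmonic, and $|\dd\varphi|$ is a constant
multiple of $|\Psi|$. We use the following facts from \cite{PS,DPW,DMPW}; see
also the summary in \cite[\S2]{DM1}.

\medskip\noindent(i) Fix an Iwasawa decomposition $K^\C=KB$. Every element of
$\Lambda G^\C_\sigma$ is uniquely a product $Fg_+$ as in step 2 with
$g_+(0)\in B$, and the factors depend smoothly on it. Likewise
$\Omega\mathbf U(n)\times\Lambda^+\GL(n,\C)\to\Lambda\GL(n,\C)$ is a
diffeomorphism.

\medskip\noindent(ii) If $g$ is a holomorphic map into $\Lambda G^\C_\sigma$ and
$g^{-1}\dd g$ contains only powers $\lambda^j$ with $j\ge-1$, then the unitary
factor $F$ of $g$ is an extended frame.

\medskip\noindent(iii) A primitive harmonic map $\varphi$ on $D$ with
$\varphi(z_*)=K$ has an extended frame with $F(z_*)=I$, unique up to a $K$-valued
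right factor. Outside a discrete set, $F$ is uniquely a product of
$g_-\in\Lambda^-_*G^\C_\sigma$ and an element of $\Lambda^+G^\C_\sigma$. The factor
$g_-$ is meromorphic on $D$, and $g_-^{-1}\dd g_-$ has the form \eqref{pot}.

\medskip
For any $\xi$ of the form \eqref{pot} the three steps produce a map near $z_*$.
We call $\xi$ \emph{smooth} if this map extends to a smooth primitive harmonic
map on all of $D$. The problem is to recognize the smooth potentials, and to find
the points at which their maps are branched.

For CMC surfaces this problem was studied by Dorfmeister and Haak \cite{DH}. In
that case
\begin{equation}\label{cmcpot}
A=\begin{pmatrix}0&f\\E/f&0\end{pmatrix},
\end{equation}
with $E\not\equiv0$ holomorphic. Their main theorem \cite[Theorem 3.13]{DH}
assumes that $g_-$ is meromorphic. It states that $\xi$ then gives a smooth CMC
immersion if and only if at every point
\begin{equation}\label{DHcond}
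\ord f\equiv0\ \text{ or }\ -2\pmod{2\ord E+4}.
\end{equation}
The proof uses explicit $2\times2$ dressing transformations.

For general targets, the accounts we know construct the map only away from the
poles, and point out that its behavior at the poles requires further conditions;
see \cite{DW}, \cite[\S2.3]{DM1} and \cite[Remark 4]{DM2}. An exception is the
case of finite uniton number \cite{BG,Gu}, in which one deals with curves in a
finite dimensional Grassmannian. Traizet \cite[Theorem 5]{Tr} and Heller, Heller
and Traizet \cite[Theorem 5]{HHT} deduce removability from a monodromy condition
for small deformations of certain $2\times2$ potentials with prescribed principal
part. Otherwise poles are usually removed by exhibiting a gauge, as in
\cite{HPO}.

In this paper we solve the problem for every $G/K$ as above and for poles of
every order. We show in Theorem~\ref{main}:
\begin{quote}\itshape
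The potential $\xi$ is smooth if and only if $g_-$ is meromorphic. At a pole of
order $p$, placed at $z=0$, put
\[
N=(n-1)(p-1),\qquad M_0=z^NI,\qquad M_{j+1}=\lambda M_j'+AM_j .
\]
Then $\xi$ is smooth if and only if, at each pole, the matrices $z^NM_j$,
$j\le 2nN+1$, are holomorphic. The order of vanishing of $\dd\varphi$ at the
pole is computed by linear algebra from the Laurent coefficients
$A_{-p},\dots,A_{2N}$ of $A$.
\end{quote}
Thus the second step never obstructs smoothness, and the criterion involves
neither an integration nor a factorization. The removability statement also holds
for potentials which are not normalized, and for all initial values
(Theorem~\ref{remove}). To our knowledge these results, and the sharp bound $N$
for the pole order of $g_-$ on which the criterion rests, are new.

For Coxeter automorphisms we obtain a closed answer. The orders of the
coefficients of $A$ determine an element of an affine Weyl group. Its length is
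the exact number of conditions imposed by the pole, and its action gives the
branch orders. For CMC surfaces this replaces the hypothesis of \cite{DH} by a
triangular system of equations, and \eqref{DHcond} becomes the case of branch
order zero. In this part we use a known transformation, the Darboux
transformation of Miura opers of Mukhin and Varchenko \cite{MV}. The role of the
Weyl group is familiar from \cite{MV} and from Frenkel \cite{Fr}. For the
differential equation in rank one, the closest results are those of Duistermaat
and Gr\"unbaum \cite{DG}, which correspond to $E=1$, and of Grigorev and Mukhin
\cite{GM}, who describe the rational Fuchsian operators without monodromy for
polynomial $E$.

Section~\ref{sec2} treats the differential equation of step 1. Section~\ref{sec3}
treats step 2 and contains the main theorem. Section~\ref{sec4} deals with Coxeter
automorphisms, and Section~\ref{sec5} with three examples. Two elementary facts
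are recorded in an appendix.

\section{Meromorphic solutions near a pole}\label{sec2}

\para\label{local}
This section is local, and the group $G$ plays no role in it. Let $\Delta$ be a
disk around $z=0$, and let $\Sigma=\{|\lambda|<\rho\}$ with $1<\rho\le\infty$.
The punctured disks are denoted by $\Delta^*$ and $\Sigma^*$. We consider
\begin{equation}\label{genpot}
\xi=\lambda^{-1}P(z,\lambda)\,\dd z,\qquad A(z)=P(z,0),
\end{equation}
where $P$ is a trace free $n\times n$ matrix and $z^pP$ is holomorphic on
$\Delta\times\Sigma$ for some $p\ge1$. Normalized potentials are the case $P=A$,
$\Sigma=\C$.

Fix $z_1\in\Delta^*$ and let $g$ solve $\dd g=g\xi$, $g(z_1,\lambda)=I$, on the
universal cover of $\Delta^*$. It is holomorphic in $\lambda\in\Sigma^*$, and
$\det g=1$. We call $\lambda$ \emph{good} if $g(\cdot,\lambda)$ is single valued
and meromorphic at $0$. We call $\xi$ \emph{integrable at $0$} if every
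$\lambda\in\Sigma^*$ is good. Neither notion depends on $z_1$.

\begin{stmt}{Lemma}
If uncountably many $\lambda$ are good, then $\xi$ is integrable at $0$, and there
is an integer $N\ge0$ such that
\begin{equation}\label{N}
z^Ng\ \text{ and }\ z^Ng^{-1}\ \text{ are holomorphic on }\Delta\times\Sigma^*.
\end{equation}
\end{stmt}
\begin{pf}
A holomorphic function on $\Sigma^*$ with uncountably many zeroes vanishes. Hence
the monodromy of $g$ is $I$ for all $\lambda$, and $g=\sum_{j\in\Z}g_j(\lambda)z^j$
with holomorphic $g_j$. For some $c$, uncountably many of the functions
$g(\cdot,\lambda)$ have pole order at most $c$. So $g_j\equiv0$ for $j<-c$.
Finally, the entries of $g^{-1}$ are polynomials in those of $g$.
\end{pf}

\para\label{lattice}
Assume that $\xi$ is integrable at $0$, and fix $N$ as in \eqref{N}. Let $\cO$ be
the ring of holomorphic germs at $z=0$ and $\cK=\cO[z^{-1}]$. A \emph{lattice} is a
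finitely generated $\cO$-submodule of $\cK^n$ of rank $n$. Every lattice is free.
For $\lambda\ne0$ we put $L(\lambda)=g(\cdot,\lambda)^{-1}\cO^n$. From \eqref{N} and
$\det g=1$ we get
\begin{equation}\label{sandwich}
z^N\cO^n\subset L(\lambda)\subset z^{-N}\cO^n,\qquad
\dim L(\lambda)/z^N\cO^n=nN .
\end{equation}
In general $g$ has an essential singularity at $\lambda=0$. The main point of this
paper is that $L(\lambda)$ does not. To see this we describe $L(\lambda)$ by means
of the operator
\[
\cD_\lambda s=\lambda s'+P(\cdot,\lambda)s,\qquad s\in\cK^n,
\]
which is also defined for $\lambda=0$. For $\lambda\neq0$ it satisfies
\begin{equation}\label{conj}
g\,\cD_\lambda^js=\lambda^j(gs)^{(j)},\qquad j\ge0 .
\end{equation}

\begin{stmt}{Lemma}
For $\lambda\ne0$ we have
$L(\lambda)=\{s\in\cK^n:\ \cD_\lambda^{2N}s\in z^{-N}\cO^n\}$.
\end{stmt}
\begin{pf}
If $gs$ is holomorphic, then $\cD_\lambda^{2N}s\in L(\lambda)\subset z^{-N}\cO^n$ by
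\eqref{conj}. Conversely, if $\cD_\lambda^{2N}s\in z^{-N}\cO^n$, then
$(gs)^{(2N)}$ has pole order at most $2N$ by \eqref{N} and \eqref{conj}. A pole of
$gs$ would give this derivative a pole of order at least $2N+1$.
\end{pf}

We identify $V=z^{-N}\cO^n/z^{N+1}\cO^n$ with the space of Laurent polynomials
$\sum_{j=-N}^Ns_jz^j$, $s_j\in\C^n$. For $s\in V$ let
\begin{equation}\label{T}
T(\lambda)s=\text{the principal part of }z^N\cD_\lambda^{2N}s .
\end{equation}
This is a linear map between two fixed finite dimensional spaces, and it is
holomorphic in $\lambda$ on all of $\Sigma$. For $\lambda\ne0$ its kernel is
$W(\lambda)=L(\lambda)/z^{N+1}\cO^n$, of dimension $nN+n$. By Lemma~\ref{kernel},
these kernels extend to a holomorphic subbundle $W$ of $\Sigma\times V$, and
\begin{equation}\label{W0}
W(0)=\{s(0):\ s(\lambda)\in V\text{ holomorphic near }\lambda=0,\
T(\lambda)s(\lambda)\equiv0\}.
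\end{equation}
Let $Z:V\to V$ be multiplication by $z$. For $\lambda\ne0$ the space $W(\lambda)$ is
invariant under $Z$ and contains $\ker Z=z^N\cO^n/z^{N+1}\cO^n$. By continuity the
same holds for $W(0)$. Hence the preimage $L(0)\subset z^{-N}\cO^n$ of $W(0)$ is a
lattice, and \eqref{sandwich} holds for $\lambda=0$ as well. We call $L(0)$ the
\emph{limit lattice}. As the limit of the $L(\lambda)$, it does not depend on $N$.

\para\label{gauge}
A basis of $L(\lambda)$ which is holomorphic in $\lambda$ removes the pole.

\begin{stmt}{Theorem}
Let $\xi$ be integrable at $0$. After shrinking $\Delta$ and decreasing $\rho>1$,
there is a matrix $S(z,\lambda)=\sum_{j=-N}^NS_j(\lambda)z^j$, with $S_j$ holomorphic
on $\Sigma$, such that:
\begin{description}
\item[a)] the columns of $S(\cdot,\lambda)$ are a basis of $L(\lambda)$ for every
$\lambda\in\Sigma$;
\item[b)] $\det S$ is holomorphic and without zeroes on $\Delta\times\Sigma$;
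\item[c)] $C=gS$ is holomorphic and invertible on $\Delta\times\Sigma^*$;
\item[d)] $Q=\lambda C^{-1}C'$ is holomorphic on $\Delta\times\Sigma$, and
$Q(z,0)=S(z,0)^{-1}A(z)S(z,0)$.
\end{description}
\end{stmt}
\begin{pf}
On each fibre of $W$ the map $Z$ has an $n$-dimensional kernel. So $ZW$ is a
subbundle of $W$, and $W/ZW$ is a holomorphic vector bundle of rank $n$. Its fibre
is $L(\lambda)/zL(\lambda)$, because $z^{N+1}\cO^n\subset zL(\lambda)$. On a disk
every holomorphic vector bundle is trivial \cite[\S30]{Fo}, and every short exact
sequence of such bundles splits. Hence there are $n$ holomorphic sections of $W$
which project to a frame of $W/ZW$. Regarded as Laurent polynomials, they are the
columns of $S$. By Nakayama's lemma they generate $L(\lambda)$, which proves a).

By a), $\dim L(\lambda)/z^N\cO^n=nN-\ord\det S(\cdot,\lambda)$. So
\eqref{sandwich} gives $\ord\det S(\cdot,\lambda)=0$ for every $\lambda\in\Sigma$.
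Thus $\det S$ is a polynomial in $z$ whose constant term has no zero on $\Sigma$.
We replace $\Sigma$ by a relatively compact disk of radius greater than $1$, and
then b) holds for small $\Delta$.

The function $z^{2N}C$ is holomorphic on $\Delta\times\Sigma^*$. By a), no
$C(\cdot,\lambda)$ has a pole, and $\det C=\det S$. This proves c).

Finally, $Q=S^{-1}(PS+\lambda S')$. By b), $z^cQ$ is holomorphic on
$\Delta\times\Sigma$ for some $c$. By c), the coefficients of the negative powers
of $z$ in $Q$ vanish for $\lambda\ne0$. So they vanish for $\lambda=0$ too.
\end{pf}

In particular $AL(0)\subset L(0)$.

\para\label{bound}
For the rest of Section~\ref{sec2} let $P=A(z)$. For a single differential
equation, the pole order of a meromorphic solution cannot be bounded in terms of
$n$ and $p$. The parameter $\lambda$ makes this possible.

\begin{stmt}{Theorem}
Let $A$ have pole order at most $p\geq1$, and let $\xi=\lambda^{-1}A\,\dd z$ be
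integrable at $0$. Then \eqref{N} holds with $N=(n-1)(p-1)$.
\end{stmt}
\begin{pf}
Put $N_0=(n-1)(p-1)$, and let $N\ge N_0$ satisfy \eqref{N}. We write
$\mu=\lambda^{-1}$ and $\theta s=zs'+\mu zAs$. The columns of $g^{-1}$ satisfy
$\theta s=0$.

We first fix $\mu\ne0$ and recall an argument of G\'erard and Levelt \cite{GL}.
Since $u\,\theta s=\theta(us)-zu's$ for $u\in\cO$, the spaces
$Y_j=\cO^n+\theta\cO^n+\dots+\theta^j\cO^n$ are $\cO$-modules. They lie in the
$\theta$-invariant lattice $z^{-N}L(\lambda)$. So their union $Y=Y(\mu)$ is a
$\theta$-invariant lattice. As $\theta(zs)=z(\theta+1)s$, the operator $\theta$ acts
on the $n$-dimensional space $Y/zY$. The Cayley--Hamilton theorem gives
$Y=Y_{n-1}+zY$, and Nakayama's lemma gives $Y=Y_{n-1}$. Since $\theta$ raises pole
orders by at most $p-1$,
\begin{equation}\label{GLbound}
\cO^n\subset Y(\mu)\subset z^{-N_0}\cO^n .
\end{equation}

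Now we let $\mu$ tend to $0$. Suppose that a column $y$ of $g^{-1}$ has a Laurent
coefficient of index less than $-N_0$ which does not vanish identically in $\mu$.
Choose $\mu_i\to0$ at which this coefficient is nonzero. We denote principal parts
by brackets, and give the space $z^{-1}\C[z^{-1}]^n$ of principal parts a Hermitian
inner product. The spaces
\[
H_i=[Y(\mu_i)],\qquad \tilde H_i=H_i+\C\,[y(\cdot,\mu_i)]
\]
lie in the finite dimensional space $[z^{-N}\cO^n]$. By \eqref{GLbound},
$\dim\tilde H_i=\dim H_i+1$. After passing to a subsequence, the dimensions are
constant, and $H_i\to H$, $\tilde H_i\to\tilde H$ in the respective Grassmannians.

Let $v\in\tilde H$, and choose $v_i\in\tilde H_i$ with $v_i\to v$. Since
$\cO^n\subset Y(\mu_i)$, the Laurent polynomial $v_i$ belongs to
$Y(\mu_i)+\C\,y(\cdot,\mu_i)$. Therefore $\theta v_i\in Y(\mu_i)$, and so
\[
zv_i'+\mu_i[zAv_i]\in H_i .
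\]
In the limit, $zv'\in H$. But $v\mapsto zv'$ is injective on principal parts, and
$\dim\tilde H>\dim H$. This contradiction proves the claim for $g^{-1}$.

The matrix $(g^{-1})^\top$ is the solution belonging to $-A^\top$. Applying the
result to this potential gives the claim for $g$.
\end{pf}

The bound is attained for all $n$ and $p\ge2$; see Section~\ref{ex3}.

\para\label{test}
We can now decide integrability without solving the equation.

\begin{stmt}{Theorem}
Let $A$ have pole order at most $p\geq1$. Put $N=(n-1)(p-1)$ and
\begin{equation}\label{M}
M_0=z^NI,\qquad M_{j+1}=\lambda M_j'+AM_j .
\end{equation}
Then $\xi=\lambda^{-1}A\,\dd z$ is integrable at $0$ if and only if $z^NM_j$ is
holomorphic at $z=0$ for all $\lambda$ and all $j\le2nN+1$.
\end{stmt}
\begin{pf}
Let $\xi$ be integrable. By \eqref{conj},
$z^NM_j=\lambda^j(z^Ng^{-1})(z^Ng)^{(j)}$ for $\lambda\ne0$. This is holomorphic by
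Theorem~\ref{bound}. As $M_j$ is a polynomial in $\lambda$, the same holds for
$\lambda=0$.

Conversely, fix $\lambda\ne0$, and let $R_j$ be the lattice generated by the columns
of $M_0,\dots,M_j$. Then $\cD_\lambda R_j\subset R_{j+1}$, and by assumption
\[
z^N\cO^n=R_0\subset R_1\subset\dots\subset R_{2nN+1}\subset z^{-N}\cO^n .
\]
Since $\dim z^{-N}\cO^n/z^N\cO^n=2nN$, we have $R_j=R_{j+1}$ for some $j$. Let the
columns of $S$ be a basis of this $R_j$. Then $\lambda S'+AS=SQ$ with $Q$
holomorphic. If $C$ is an invertible holomorphic solution of $\lambda C'=CQ$, then
$CS^{-1}$ is an invertible meromorphic solution of $\lambda g'=gA$. So $\lambda$ is
good.
\end{pf}

\begin{stmt}{Corollary}
Write $A=\sum_{j\ge-p}A_jz^j$. Integrability at $0$ is equivalent to finitely many
polynomial equations, depending only on $n$ and $p$, in the entries of
$A_{-p},\dots,A_{2N-1}$. If they hold, these coefficients determine $L(0)$.
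\end{stmt}
\begin{pf}
Let $\xi$ be integrable, and let $\tilde A=A+O(z^{2N})$ be trace free. By
Theorem~\ref{bound}, $g(\tilde A-A)g^{-1}$ is holomorphic. So
$\lambda u'=u\,g(\tilde A-A)g^{-1}$ has an invertible holomorphic solution $u$, and
$ug$ solves the equation belonging to $\tilde A$. Hence the potential of $\tilde A$
is integrable and has the same lattices $L(\lambda)$. The roles of $A$ and
$\tilde A$ can be exchanged. We may therefore replace $A$ by
$\sum_{j=-p}^{2N-1}A_jz^j$ and apply the theorem.
\end{pf}

\section{Smoothness of the unitary factor}\label{sec3}

\para\label{remove}
We return to $G/K$. Let $\xi$ be as in \eqref{genpot}, with values in the Lie
algebra of $\Lambda G^\C_\sigma$. The gauge $S$ of Theorem~\ref{gauge} need not be
twisted, and it need not take values in $G^\C$. We get around this with two
standard devices, based loops and the Cartan embedding (compare \cite{BG,APW}).

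We say that a smooth function \emph{has order $b$} at $0$ if near $0$ it is $z^b$
times a smooth function without zeroes. The order of $\dd\varphi$ is the order of
$\Psi$ in \eqref{frame}.

\begin{stmt}{Theorem}
Assume that uncountably many $\lambda$ are good. Let $\gamma\in\Lambda G^\C_\sigma$
be arbitrary, and write $\gamma g=Fg_+$ on $\Delta^*$. Then, for small $\Delta$,
there is a smooth $\kappa:\Delta^*\to K$ such that $F\kappa$ extends to an extended
frame $\hat F$ on $\Delta$. In particular, $\varphi=F(\cdot,1)K$ extends to a smooth
primitive harmonic map on $\Delta$. If $A\not\equiv0$, the order of $\dd\varphi$ at
$0$ is
\begin{equation}\label{branch}
b=\max\{j\ge0:\ AL(0)\subset z^jL(0)\}.
\end{equation}
\end{stmt}
\begin{pf}
By Lemma~\ref{local} we may apply Theorem~\ref{gauge}. By part c) of that theorem,
$\gamma C$ is a holomorphic map from all of $\Delta$ to $\Lambda\GL(n,\C)$. By (i),
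\[
\gamma C=\Phi q,\qquad \Phi:\Delta\to\Omega\mathbf U(n),\quad
q:\Delta\to\Lambda^+\GL(n,\C),
\]
with $\Phi$ and $q$ smooth. For $z\neq0$, part b) shows that
$S(z,\cdot)\in\Lambda^+\GL(n,\C)$. Since $\gamma C=Fg_+S$, the uniqueness in (i)
gives
\begin{equation}\label{Phi}
\Phi(z,\lambda)=F(z,\lambda)F(z,1)^{-1},\qquad z\ne0 .
\end{equation}

The group $G$ acts on itself by $y\mapsto\sigma(x)yx^{-1}$, and the stabilizer of
$I$ is $K$. So $\iota(xK)=\sigma(x)x^{-1}$ embeds $G/K$ as a compact submanifold of
$\mathbf U(n)$. Since $F$ is twisted, \eqref{Phi} gives
$\Phi(z,\omega)=\iota(\varphi(z))$ for $z\ne0$. By continuity $\Phi(0,\omega)$ lies in
$\iota(G/K)$. Hence $\iota^{-1}(\Phi(\cdot,\omega))$ is a smooth extension of
$\varphi$ to $\Delta$.

Let $x:\Delta\to G$ be a smooth lift of this extension, and put $\hat F=\Phi x$.
This map is smooth on $\Delta$. On $\Delta^*$ it equals $F\kappa$, where
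$\kappa=F(\cdot,1)^{-1}x$ takes values in $K$. So it is an extended frame on
$\Delta^*$ by (ii). The conditions $\hat F\in\Lambda G_\sigma$ and \eqref{frame} are
closed, and so they hold at $z=0$ as well.

Finally, $\hat F=\gamma C\hat q$, where $\hat q=q^{-1}x$ is a smooth map from
$\Delta$ to $\Lambda^+\GL(n,\C)$. The coefficient of $\lambda^{-1}$ in
$\hat F^{-1}\hat F_z$ is therefore
\[
\Psi=\hat q(z,0)^{-1}\,Q(z,0)\,\hat q(z,0).
\]
So $\Psi$ has the same order as $Q(\cdot,0)$. By parts a) and d) of
Theorem~\ref{gauge}, $Q(\cdot,0)$ is the matrix of $A$ in a basis of $L(0)$. This
proves \eqref{branch}.
\end{pf}

The statement is local, so it applies to potentials on any Riemann surface.

\para\label{main}
We collect the preceding results. At each pole we use a translate of $z$ which
vanishes there.

\begin{stmt}{Theorem}
Let $G/K$ be a compact $k$-symmetric space as in the introduction, and let
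$\xi\not\equiv0$ be a potential of the form \eqref{pot}. The following are
equivalent.
\begin{description}
\item[a)] $\xi$ is smooth.
\item[b)] $g_-(\cdot,\lambda)$ is meromorphic on $D$ for every $\lambda\in\C^*$.
\item[c)] At each pole of $A$, uncountably many $\lambda$ are good.
\item[d)] At each pole of $A$, of order $p$ say, the matrices $z^NM_j$,
$j\le2nN+1$, of \eqref{M} are holomorphic, where $N=(n-1)(p-1)$.
\end{description}
In this case the order of $\dd\varphi$ at a pole is given by \eqref{branch}, with
$L(0)$ computed from \eqref{T} and \eqref{W0}. The lattice $L(0)$, and whether
$\dd\varphi$ vanishes at the pole, depend only on $A_{-p},\dots,A_{2N}$.
\end{stmt}
\begin{pf}
Assume a). By (iii) the extended map has an extended frame $\hat F$ on $D$ with
$\hat F(z_*)=I$. Near $z_*$ we have $\hat F=F\kappa=g_-(g_+^{-1}\kappa)$ with $\kappa$
in $K$, and the solution $g_-$ of step 1 lies in $\Lambda^-_*G^\C_\sigma$. So it is
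the negative factor of $\hat F$, and by (iii) it continues meromorphically to $D$
for all $\lambda\in S^1$. This gives c).

By Lemma~\ref{local} and Theorem~\ref{test}, each of c) and d) says that $\xi$ is
integrable at every pole. This is equivalent to b), because the fundamental group
of the complement of the poles is generated by conjugates of small loops around
them.

Assume b). By (ii), steps 2 and 3 give a primitive harmonic map on the complement
of the poles. Near a pole, $g_-=\gamma g$ with $\gamma=g_-(z_1,\cdot)$. So
Theorem~\ref{remove} gives a) and the formula for the order.

The statement about $L(0)$ is Corollary~\ref{test}. A change of $A$ by
$O(z^{2N+1})$ does not affect the condition $AL(0)\subset zL(0)$, since by
\eqref{sandwich} such a matrix maps $L(0)$ into $z^{N+1}\cO^n\subset zL(0)$.
\end{pf}

\remark The exact order $b$ is also determined by finitely many coefficients.
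Indeed $A=S(\cdot,0)Q(\cdot,0)S(\cdot,0)^{-1}$ has a pole of order $p$, while
$S(\cdot,0)^{\pm1}$ have pole order at most $N$. Hence $b\le2N-p$, and a change of
$A$ by $O(z^{4N-p+1})$ does not affect \eqref{branch}. This is the precise meaning
of the summary in the introduction: the coefficients up to $A_{2N}$ give $L(0)$ and
decide whether $b=0$, while a positive $b$ may require those up to $A_{4N-p}$.

\section{Poles and zeroes for Coxeter automorphisms}\label{sec4}

\para\label{coxeter}
Let $G$ be simple and simply connected, and let $\sigma$ be a Coxeter automorphism,
inner or outer, that is, one of type $(1,\dots,1)$ in \cite[Chapter 8]{Kac}. Then
$K$ is a torus. There are bases $e_0,\dots,e_r$ of $\fg_{-1}$ and
$\check e_0,\dots,\check e_r$ of $\fg_1$, and elements $h_0,\dots,h_r$ spanning
$\fg_0$, such that
\begin{equation}\label{chev}
[e_i,\check e_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=a_{ij}e_j,\qquad
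[h_i,\check e_j]=-a_{ij}\check e_j ,
\end{equation}
where $(a_{ij})$ is an affine Cartan matrix.

Let $\alpha_0,\dots,\alpha_r$ be its simple roots. The Weyl group $\mathcal W$ is
generated by the reflections $s_j\alpha_i=\alpha_i-a_{ji}\alpha_j$. It fixes
$\delta=\sum a_i\alpha_i$, where the $a_i$ are the coprime positive integers with
$\sum_ja_{ij}a_j=0$. The real roots are the images of the $\alpha_i$ under
$\mathcal W$. We need three facts from \cite[Chapters 3, 5, 6]{Kac}. The reflection
$s_j$ permutes the positive real roots other than $\alpha_j$. Only the identity of
$\mathcal W$ maps all simple roots to positive roots. The real roots fall into
finitely many classes modulo $\Z\delta$.

We consider, near $z=0$,
\begin{equation}\label{toda}
\xi=\lambda^{-1}\sum_{i=0}^rf_i(z)e_i\,\dd z,\qquad
f_i\not\equiv0\ \text{meromorphic}.
\end{equation}
The \emph{exponent} of $\xi$ is the linear form $\nu$ on the root lattice with
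$\nu(\alpha_i)=1+\ord f_i$. If $\nu(\delta)>0$, then
\[
J(\nu)=\{\beta\text{ positive real root}:\ \nu(\beta)<0\}
\]
is finite. We denote its cardinality by $\ell(\nu)$. If $\nu(\alpha_j)<0$, then
\begin{equation}\label{length}
J(\nu\circ s_j)=s_j\bigl(J(\nu)\setminus\{\alpha_j\}\bigr),\qquad
\ell(\nu\circ s_j)=\ell(\nu)-1 .
\end{equation}
We call $\nu$ \emph{admissible} if $\nu(\delta)>0$ and $\nu$ vanishes on no real
root. In that case, by \eqref{length} and the second fact above, the orbit
$\nu\circ\mathcal W$ contains exactly one form $\nu^+$ which is positive on all
simple roots.

\para\label{reflection}
The following transformation is the one of \cite{MV}, in our notation. For
$G=\SU(2)$ it agrees, up to constant factors, with the basic dressing
transformations of \cite[3.7]{DH}.

\begin{stmt}{Lemma}
Let $\nu(\alpha_j)<0$ and $\res f_j=0$, and let $v$ be a primitive of $f_j$. Put
$H=\exp(-\lambda v^{-1}\check e_j)\,v^{h_j}$. Then $H$ is meromorphic in $z$, it
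lies in $\Lambda^+G^\C_\sigma$ for small $z\ne0$, and
\begin{equation}\label{refl}
H^{-1}\xi H+H^{-1}\dd H=\lambda^{-1}\sum_if_i\,v^{-a_{ji}}e_i\,\dd z .
\end{equation}
This potential has exponent $\nu\circ s_j$.
\end{stmt}
\begin{pf}
The elements $e_j,h_j,\check e_j$ form an $\mathfrak{sl}_2$-triple. So $\check e_j$
is nilpotent, and $h_j$ is diagonalizable with integer eigenvalues. This gives the
first two claims. By \eqref{chev}, $\Ad\exp(-t\check e_j)$ fixes $e_i$ for $i\ne j$
and maps $e_j$ to $e_j+th_j-t^2\check e_j$. Hence the gauge
$\exp(\lambda u\check e_j)$ transforms $\xi$ into
\[
\xi+uf_jh_j\,\dd z+\lambda(u'-u^2f_j)\check e_j\,\dd z .
\]
For $u=-1/v$ this is $\xi-h_j\,\dd v/v$. The gauge $v^{h_j}$ cancels the last term
and multiplies $e_i$ by $v^{-a_{ji}}$. Finally, $\ord v=\nu(\alpha_j)$.
\end{pf}

We call \eqref{refl} a \emph{reflection} of $\xi$. To carry it out at an index $j$
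with $\nu(\alpha_j)<0$, exactly one residue has to vanish.

\para\label{weyl}
For an extended frame we write $\Psi=\sum u_ie_i$.

\begin{stmt}{Theorem}
For a potential \eqref{toda} with exponent $\nu$ the following are equivalent.
\begin{description}
\item[a)] $\xi$ is integrable at $0$.
\item[b)] $\nu(\delta)>0$, and the monodromy around $0$ is trivial for all
$\lambda\in\C^*$.
\item[c)] $\nu$ is admissible, and $\ell(\nu)$ successive reflections can be carried
out, that is, the $\ell(\nu)$ residues met on the way vanish.
\end{description}
Condition c) does not depend on the choice of indices and primitives. If these
conditions hold, then $\prod f_i^{a_i}$ is holomorphic, and for the smooth extended
frame of $\xi$ the function $u_i$ has order $\nu^+(\alpha_i)-1$ at $0$.
\end{stmt}
\begin{pf}
Assume a). The frame of Theorem~\ref{remove}, for $\gamma=I$, is
$\hat F=g\,g_+^{-1}\kappa$ on $\Delta^*$. So there $\Psi=\Ad(t)A$, with $t(z)$ in the
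connected group $K^\C$. Since $\sum_ja_{ij}a_j=0$, this implies
$\prod u_i^{a_i}=\prod f_i^{a_i}$. The left side is bounded near $0$. Hence the right
side is holomorphic, and $\nu(\delta)\ge\sum a_i>0$. This gives b).

Assume b). The monodromy is $I+\lambda^{-1}\oint A\,\dd z+O(\lambda^{-2})$, so all
$f_j$ have residue zero. If $f_j$ has a pole, this pole is therefore not simple.
Thus $\nu(\alpha_j)<0$, and we can reflect at $j$ with any primitive. The new
potential satisfies b) again, since $H$ is single valued and $s_j\delta=\delta$. By
\eqref{length} every such process stops, and it can stop only at a holomorphic
potential. The exponent of that potential is positive on all positive roots. So
$\nu$ is admissible, and the number of steps was $\ell(\nu)$. This gives c) for all
choices.

Assume c) for one choice. The last potential has an admissible exponent with
$\ell=0$, which is $\nu^+$. So its coefficients $\tilde f_i$ are holomorphic, of order
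$\nu^+(\alpha_i)-1$. Let $H$ be the product of the gauges used. Then $gH$ solves an
equation with holomorphic coefficients, and so it extends to a holomorphic map
$\Delta\to\Lambda G^\C_\sigma$. The same argument for fixed $\lambda\in\C^*$ gives
a). For any $\gamma$, write $\gamma gH=\tilde F\tilde g_+$ on $\Delta$. On $\Delta^*$
the frame $\tilde F$ differs from the unitary factor of $\gamma g$ by a factor in
$K$, and it has $\Psi=\Ad(\tilde g_+(z,0))\sum\tilde f_ie_i$. As $K^\C$ acts
diagonally on the $e_i$, the function $u_i$ has the order of $\tilde f_i$.
\end{pf}

\para\label{codim}
Every admissible exponent occurs, and the number of conditions cannot be reduced.
Fix an admissible $\nu$ and an integer $d\geq0$ with $d\ge|\nu(\beta)|$ for all
$\beta\in J(\nu)$. Write $f_i=z^{\nu(\alpha_i)-1}\sum_{l\ge0}c_{il}z^l$. The
\emph{jet} $(c_{il})_{l\le d}$ of $\xi$ lies in
$\mathcal J=(\C^*\times\C^d)^{r+1}$.

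\begin{stmt}{Theorem}
A potential with exponent $\nu$ is integrable at $0$ if and only if its jet lies in
a certain set $X_\nu\subset\mathcal J$. This set is a nonempty, connected, closed
complex submanifold of codimension $\ell(\nu)$.
\end{stmt}
\begin{pf}
We use induction on $\ell(\nu)$. For $\ell(\nu)=0$ we have $X_\nu=\mathcal J$.
Otherwise choose $j$ with $q=-\nu(\alpha_j)>0$. Then $q\le d$, and by \eqref{length}
the same $d$ serves for $\nu\circ s_j$. Integrability forces the jet into the
hypersurface $\mathcal H=\{c_{jq}=0\}$. For such a jet the primitives of $f_j$ are
\[
v=z^{-q}\Bigl(tz^q+\sum_{l\ne q}\frac{c_{jl}}{l-q}z^l\Bigr),\qquad t\in\C .
\]
The jet of the reflected potential, with coefficients
$\tilde f_i=f_iv^{-a_{ji}}$, depends only on $t$ and the jet of $\xi$. This defines a
holomorphic map $\mathcal H\times\C\to\mathcal J$. Since $\tilde f_j=-(1/v)'$, the
formulas
\[
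\frac1v=-\int_0^z\tilde f_j\,\dd z,\qquad f_i=\tilde f_i\,v^{a_{ji}}
\]
give a holomorphic inverse. A potential is integrable if and only if its reflection
is. So, by induction, integrability depends only on the jet, and our map identifies
$X_\nu\times\C$ with $X_{\nu\circ s_j}$. Hence $X_\nu\times\C$ is a nonempty,
connected, closed submanifold of codimension $\ell(\nu)-1$ in $\mathcal H\times\C$. It
is transversal to $\{t=0\}$. So $X_\nu$ is such a submanifold of $\mathcal H$, and has
codimension $\ell(\nu)$ in $\mathcal J$.
\end{pf}

\para\label{cmc}
We apply this to the CMC potential \eqref{cmcpot}. Here $f_0=f$, $f_1=E/f$,
$a_{01}=a_{10}=-2$ and $\delta=\alpha_0+\alpha_1$. Theorem~\ref{weyl} forces $E$ to be
holomorphic, so at most one of $f_0,f_1$ has a pole at $0$. Suppose one has, call it
$f^{(0)}$, and write
\[
f^{(0)}=c\,z^{-p}(1+c_1z+c_2z^2+\dots),\qquad
E=\varepsilon\,z^m(1+\varepsilon_1z+\varepsilon_2z^2+\dots),\qquad
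c\,\varepsilon\neq0 .
\]

\begin{stmt}{Theorem}
The potential \eqref{cmcpot} is integrable at $0$ if and only if $m+2$ does not
divide $p-1$ and
\begin{equation}\label{triang}
c_q=\Pi_q(c_1,\dots,c_{q-1},\varepsilon_1,\dots,\varepsilon_q)
\qquad\text{for }\ 0<q\le p-1,\quad q\equiv p-1\ \ (\mathrm{mod}\ m+2).
\end{equation}
Here the $\Pi_q$ are polynomials with rational coefficients, which depend only on
$p$, $m$ and $q$ and are computed from \eqref{rec} below. All other coefficients are
free. In this case the CMC map extends smoothly across $0$, with branch order
\begin{equation}\label{cmcbranch}
\dist\bigl(1+\ord f,\ (2m+4)\Z\bigr)-1 .
\end{equation}
\end{stmt}
\begin{pf}
The positive real roots are $\alpha_0+j\delta$ and $\alpha_1+j\delta$, $j\ge0$, and
$\nu(\delta)=m+2$. On one of these two families $\nu$ is positive. On the other it
takes the values $-q_j$, where $q_j=p-1-j(m+2)$. So $\nu$ is admissible if and only if
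$m+2$ does not divide $p-1$, and $\ell(\nu)$ is the number of positive $q_j$. By
\eqref{refl}, the functions whose residues have to vanish are the $f^{(j)}$ with
$q_j>0$, where
\begin{equation}\label{rec}
f^{(j+1)}=\frac{E}{f^{(j)}}\Bigl(\int f^{(j)}\dd z\Bigr)^2 .
\end{equation}
(The upper index is not a derivative here.) Write $f^{(j)}$ as a constant multiple of
$z^{-q_j-1}(1+\sum_lc_l^{(j)}z^l)$. For $l<q_j$, integration multiplies the normalized
coefficient $c_l^{(j)}$ by $q_j/(q_j-l)$. So for such $l$,
\[
c_l^{(j+1)}=\frac{q_j+l}{q_j-l}\,c_l^{(j)}+
\text{a rational polynomial in }c_1^{(j)},\dots,c_{l-1}^{(j)},
\varepsilon_1,\dots,\varepsilon_l .
\]
The $j$-th condition is $c^{(j)}_{q_j}=0$. By induction, $c^{(j)}_{q_j}$ is $c_{q_j}$
times the nonzero number $\prod_{i<j}(q_i+q_j)/(q_i-q_j)$, plus a rational polynomial
in $c_1,\dots,c_{q_j-1}$ and $\varepsilon_1,\dots,\varepsilon_{q_j}$. This gives
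\eqref{triang}.

The reflections $s_0$ and $s_1$ act on $x=\nu(\alpha_0)$ by $x\mapsto-x$ and
$x\mapsto2m+4-x$, and $0<\nu^+(\alpha_0)<m+2$. So
$\nu^+(\alpha_0)=\dist(x,(2m+4)\Z)$. By Section~\ref{sym} the branch order is the
order of $u_0$, and Theorem~\ref{weyl} gives \eqref{cmcbranch}.
\end{pf}

\remark The last paragraph of the proof also applies where $\xi$ is holomorphic. The
number \eqref{cmcbranch} is zero exactly when \eqref{DHcond} holds, which recovers
\cite[Theorem 3.13]{DH}. For maps with branch points, \cite[Theorem 3.11]{DH} gives
smoothness for certain ranges of the orders. We see that no restriction is needed
beyond integrability. For $m=0$ the system \eqref{triang} corresponds to the
conditions of \cite{DG}. For general $m$, conditions in the form of a Frobenius
recursion or determinant which must vanish identically in $\lambda$ are given in
\cite[Section 2]{DH} and \cite[Section 3]{GM}.

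\section{Three examples}\label{sec5}

\para
Let $f$ in \eqref{cmcpot} have a pole of order $p=6$ at a simple zero of $E$. The
case of monomial $f$ and $E$ is the last example of \cite{DH}. Here $q_0=5$ and
$q_1=2$, and one step of \eqref{rec} gives the conditions
\[
c_5=0,\qquad
\tfrac73c_2+\tfrac1{16}c_1^2+\tfrac32c_1\varepsilon_1+\varepsilon_2=0 .
\]
They are necessary and sufficient in any coordinate. Since $\dist(-5,6\Z)=1$, the
surface is then immersed.

For $p=4$ and $m=2$ the only condition is $c_3=0$. The CMC map is then smooth, with a
branch point of order $\dist(-3,8\Z)-1=2$. These orders lie outside the ranges of
\cite[Theorem 3.11]{DH}.

\para
Minimal Lagrangian surfaces in $\C P^2$ correspond to primitive harmonic maps for an
outer automorphism of $\SU(3)$ of order $6$ \cite[\S2]{DM1}. Their potentials have
\[
A=\begin{pmatrix}0&0&f_1\\f_0&0&0\\0&f_1&0\end{pmatrix}.
\]
The surface is spanned by the last column of $F$, so its metric is a constant
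multiple of $|u_1|^2|\dd z|^2$. We assume $f_0f_1\not\equiv0$. In terms of matrix
units, \eqref{chev} holds for
\[
e_0=E_{21},\quad e_1=E_{13}+E_{32},\quad\check e_0=E_{12},\quad
\check e_1=2(E_{31}+E_{23}),
\]
with $a_{01}=-1$, $a_{10}=-4$ and $\delta=\alpha_0+2\alpha_1$. Let
$m=\ord(f_0f_1^2)$, so that $\nu(\delta)=m+3$. The reflections act on
$x=\nu(\alpha_1)$ by $x\mapsto-x$ and $x\mapsto m+3-x$. Hence, for $m\ge0$, the form
$\nu$ is admissible with $\nu^+(\alpha_1)=1$ exactly when $x\equiv\pm1$ modulo $m+3$.

By Theorems~\ref{main} and~\ref{weyl}, $\xi$ therefore belongs to a minimal
Lagrangian immersion of $D$ if and only if, at every point, $m\ge0$,
\[
\ord f_1\equiv0\ \text{ or }\ -2\pmod{m+3},
\]
and the $\ell(\nu)$ residues of Theorem~\ref{weyl} vanish. These are the relations
left unspecified in \cite[\S2.3]{DM1} and \cite[Remark 4]{DM2}. In contrast with
\eqref{DHcond}, odd orders occur. An example is $f_1=z$, $f_0=z^{-2}$.

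\para\label{ex3}
Our last example concerns the limits of the general results. First let
$R=\sum_{i<n}E_{i,i+1}$ and $A=z^{-p}R$ with $p\ge2$. This is a potential for
$G=\SU(n)$ and $\sigma=\Ad\diag(1,-1,1,\dots)$. The solution
$\exp\bigl(\lambda^{-1}z^{1-p}R/(1-p)\bigr)$ has a pole of order exactly
$(n-1)(p-1)$. So Theorem~\ref{bound} is sharp.

Secondly, Theorem~\ref{weyl} might suggest that trivial monodromy implies smoothness
whenever the invariant polynomials of $A$ are holomorphic. This is false. Let
$G=\SU(2)\times\SU(2)\subset\SU(4)$, and let $\sigma$ exchange the factors, so that
$G/K=S^3$. Put $t=1/z$ and
\[
A\,\dd z=\diag(X,-X)\,\dd t,\qquad X=\begin{pmatrix}t&-t^2\\1&-t\end{pmatrix}.
\]
Then $A^2=0$. A solution of $\dd g=g\xi$ has the diagonal blocks
\[
\exp\left(t\begin{pmatrix}0&1\\\pm\lambda^{-1}&0\end{pmatrix}\right)
\begin{pmatrix}1&-t\\0&1\end{pmatrix}.
\]
It is single valued, but has an essential singularity at $z=0$. By
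Theorem~\ref{main}, $\xi$ is not smooth on any $D$ containing $0$.

\appendix
\section{Appendix}

\para\label{kernel}
The following standard fact was used in Section~\ref{lattice}.

\begin{stmt}{Lemma}
Let $T(\lambda):V\to V'$, $\lambda\in\Sigma$, be a holomorphic family of linear maps
between finite dimensional spaces, of constant rank on $\Sigma^*$. Then the kernels
for $\lambda\ne0$ extend to a holomorphic subbundle of $\Sigma\times V$, whose fibre
at $0$ is given by \eqref{W0}.
\end{stmt}
\begin{pf}
Over $\Sigma^*$ the kernels form a subbundle, because the rank $c$ is constant. The
holomorphic germs at $\lambda=0$ form a principal ideal domain. So near $0$ we have
$T=T_1T_2T_3$, where $T_1$ and $T_3$ are holomorphic and invertible, and the only
nonzero entries of $T_2$ are powers of $\lambda$ in the first $c$ diagonal places.
The last $\dim V-c$ columns of $T_3^{-1}$ are a frame of the desired extension. They
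are also a basis of the module of holomorphic germs $s$ with $Ts=0$.
\end{pf}

\para\label{sym}
Let $G=\SU(2)$ and $\sigma=\Ad\sigma_3$, where $\sigma_3=\diag(1,-1)$. The CMC map of
an extended frame $F$ is given by the Sym--Bobenko formula, in the convention of
\cite{DH}:
\[
\mathbf x=i\lambda\frac{\partial F}{\partial\lambda}F^{-1}+\frac i2F\sigma_3F^{-1},
\qquad|\lambda|=1 .
\]
It does not change if $F$ is multiplied on the right by a $K$-valued function. So it
is smooth wherever the frame $\hat F$ of Theorem~\ref{remove} is. With
$\Psi=u_0E_{12}+u_1E_{21}$, equation \eqref{frame} gives
\[
\mathbf x_z=\lambda^{-1}F\Bigl(-i\Psi+\frac i2[\Psi,\sigma_3]\Bigr)F^{-1}
=-2i\lambda^{-1}u_0\,FE_{12}F^{-1}.
\]
Thus the branch order of $\mathbf x$ is the order of $u_0$, and $\mathbf x$ is an
immersion exactly where $u_0\ne0$.

\end{document}
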